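# Cancellation for tensor products of positive definite lattices

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the 1970s Kitaoka asked whether a positive definite lattice over $\mathbb Z$ can be cancelled from a tensor product. We show that the only possible obstruction is the appearance of new isometries over CM fields. Lattices without such isometries factor uniquely under the tensor product, and their products have only the obvious isometries. Combined with the theorem on Galois stable groups published by Bartels and Malinin, this answers Kitaoka's question affirmatively. Independently of that theorem, it gives cancellation for almost all pairs of lattices of any given ranks.

## 1. Introduction

We state the results first. The history of the problem, and the reason for our hypothesis, are discussed afterwards.

### 1.1. Main results

A *lattice* is a free $\mathbb Z$-module of finite positive rank with a positive definite symmetric bilinear form taking values in $\mathbb Q$. By Eichler's theorem it is, in a unique way, the orthogonal sum of indecomposable sublattices, its *components*.

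**Definition 1.1.** A lattice $L$ is *rigid* if, for every CM field $K$, each isometry of the Hermitian lattice $L\otimes O_K$ is a root of unity times an element of $O(L)$. It is *prime* if it has rank at least $2$ and is not a tensor product of two lattices of rank at least $2$.

**Theorem** (cf. Theorem 7.2). *Let $L,M,N$ be lattices, and suppose that the components of $L$ and $M$ are rigid. If $L\otimes M\cong L\otimes N$, then $M\cong N$.*

This follows from a description of all isometries between tensor products.

**Theorem** (cf. Theorems 5.2 and 7.1). *A tensor product of rigid lattices is rigid. If $L_1,\dots,L_r$ are rigid and prime, and $M_1,\dots,M_s$ are prime, then every isometry $\bigotimes L_i\to\bigotimes M_j$ is a permutation of the factors followed by a tensor product of similarities.*

Rigidity is the subject of the following statement, conjectured by Kitaoka (see [Ma, Conjecture 3]) and published as a theorem by Bartels and Malinin [BM].

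> **(A)** Let $K/\mathbb Q$ be a finite Galois extension and $G\subset GL_n(O_K)$ a finite Galois stable group. There is a decomposition $\mathbb Z^n=\bigoplus L_i$ such that each $g\in G$ satisfies $\epsilon_i gL_i=L_{s(i)}$ for some permutation $s$ and some roots of unity $\epsilon_i$.

Statement (A) implies that every indecomposable lattice is rigid.

**Corollary** (Corollary 7.4). *Granting (A), the implication $L\otimes M\cong L\otimes N\Rightarrow M\cong N$ holds for all lattices.*

**Remark 1.2.** This corollary is our only use of [BM], whose proof we have not verified. We keep it separate because (A) also implies that the points of every finite flat group scheme over $\mathbb Z$ generate an abelian field, whereas recent work on Tate's question about such group schemes still proceeds one prime at a time [DS]. A reader who regards (A) as a conjecture should read the corollary as conditional. The two theorems are unconditional. They use the classification of finite simple groups.

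#### 1.1.1. Some applications

In every rank almost all lattices are rigid (Proposition 7.5). So, without (A), cancellation holds for almost all pairs $(L,M)$ and every $N$. Moreover, if the $L_i$ are pairwise non-similar rigid primes, then
$$O\Big(\bigotimes L_i^{\otimes a_i}\Big)/\pm1\;\cong\;\prod\,(O(L_i)/\pm1)\wr \mathrm{Sym}_{a_i}.$$

### 1.2. Background on the problem and the hypothesis

**Question 1.3** (Kitaoka [Ki1], [Ki2, Chapter 7]). Does $L\otimes M\cong L\otimes N$ imply $M\cong N$? Is the factorization of an indecomposable lattice into primes unique?

Two lines of earlier work bear on this question.

(i) *Minimal vectors.* Kitaoka obtained positive answers under conditions on minimal vectors. His method requires the minimal vectors of a tensor product to be pure tensors. This is automatic if one factor has rank at most $43$ [Ki2], but it fails in large rank, as Steinberg showed [MH, Chapter II, §9]. We make no use of minimal vectors.

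(ii) *Extension of scalars.* Kitaoka and Suzuki [KS] proved (A) for nilpotent extensions, and Mazur [Ma] reduced it to elementary abelian groups. For CM fields and $n<43$ it follows from [KS] and the result recorded in the final remark of [Ma, §3]. So indecomposable lattices of rank less than $43$ are rigid independently of [BM].

#### 1.2.1. Why rigidity enters

If $M$ and $N$ become isometric over the integers of a totally real field $K$, then $T\otimes M\cong T\otimes N$, where $T$ is $O_K$ with its trace form. Thus Question 1.3 already contains a problem on extension of scalars. Proposition 7.6 shows that rigidity is also necessary for our description of the isometries to hold for all indecomposable lattices. That description is special to $\mathbb Z$: over $\mathbb Z[\sqrt2]$ there is a binary lattice whose tensor powers have the real Clifford groups as isometry groups [NRS].

### 1.3. Outline of the paper

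The plan is to study the finite groups $O(V^{\otimes k})$ as $k\to\infty$. In §2 we give a criterion for an isometry to be a tensor product. In §3 we bound the alternating sections of these groups, and in §4 we turn that bound into a commutator identity. Groups involving only finitely many primes are treated in §5. In §6 we prove that distinct prime factors commute, and §7 contains the main results.

## 2. Rigid lattices

Let $\mathbb K\subset\mathbb C$ be the union of the CM fields and $\mathcal O$ its ring of integers. An algebraic number $a$ lies in $\mathbb K$ exactly when $\sigma(\bar a)=\overline{\sigma(a)}$ for all $\sigma\in\mathrm{Gal}(\overline{\mathbb Q}/\mathbb Q)$. So on operators defined over $\mathbb K$ the adjoint $*$ commutes with Galois conjugation, and the normal ones have eigenvalues in $\mathbb K$.

An operator on $L_{\mathbb C}$ is *integral* if it lies in $\mathrm{End}(L)\otimes\mathcal O$. A *projection* is a self-adjoint idempotent. Let $U(L)$ be the group of integral unitary operators. All conjugates of their entries are bounded, so only finitely many are defined over a given number field. Rigidity means that $U(L)=\mu\cdot O(L)$, where $\mu$ is the group of roots of unity.

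If $x=\sum a_i\otimes b_i$ acts on $X\otimes Y$ and the $a_i$ are linearly independent, the elements of the span of the $b_i$ are the *$Y$-coefficients* of $x$. An invertible $x$ *splits off $X$* if it normalizes $\mathrm{End}(X_{\mathbb C})\otimes1$, that is, if $x=a\otimes b$. In a group, $[a,b]=aba^{-1}b^{-1}$.

**Lemma 2.1.** *Let $L$ be a lattice.*

(i) *Any two integral projections commute.*

(ii) *A $*$-automorphism of $\mathrm{End}(L_{\mathbb C})$ that takes $\mathrm{End}(L)$ to integral operators is conjugation by an element of $U(L)$. If it is rational, it is conjugation by an element of $O(L)$.*

(iii) *If $L$ is rigid, its only integral projections are $0$ and $1$, and $O(L)/\pm1$ acts faithfully on $\mathrm{End}(L)/p$ for every prime $p$.*

*Proof.* (i) This is Kronecker's argument. The normal operator $ef-fe$ and all its Galois conjugates have norm at most $1/2$. Its eigenvalues are algebraic integers, so they vanish.

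(ii) The automorphism is conjugation by an operator $u$ over $\mathbb K$ with $u^*u$ scalar. Dividing by an eigenvalue, we make $u$ unitary with eigenvalue $1$. The automorphism has determinant one, so it maps $\mathrm{End}(L)\otimes\mathcal O$ onto itself. Hence, locally at each prime, $u$ is a scalar times an invertible integral matrix. The eigenvalue $1$ forces this scalar to be a unit. In the rational case we may take $u\in GL(L)$, and then $u^*u=1$.

(iii) A projection $e\ne0,1$ would give infinitely many elements $1+(\zeta-1)e$ of $U(L)/\mu$. For odd $p$ the second claim is Minkowski's lemma. If $u\in O(L)$ acts trivially on $\mathrm{End}(L)/2$, then $u\equiv1\pmod 2$. So $u^2=1$, and $(1-u)/2$ is an integral projection. ∎

**Lemma 2.2.** *If $X$ is rigid and $R$ is any lattice, every integral projection on $X\otimes R$ has the form $1\otimes e$.*

*Proof.* Its two copies on $X\otimes X\otimes R$ commute, so its $R$-coefficients commute. They form a $*$-stable space, and can be diagonalized simultaneously. Each joint eigenspace gives an integral projection on $X$, which is $0$ or $1$. ∎

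**Proposition 2.3.** *Let $X$ be rigid, let $R$ be a tensor product of rigid lattices, and let $g\in U(X\otimes R)$. Let $g_1,g_2$ be its copies on $X_1\otimes X_2\otimes R$, where $X_1=X_2=X$. If $[g_1,g_2]$ splits off $X_1$, then $g$ splits off $X$.*

*Proof.* Let $\mathcal C$ be the $*$-algebra generated by the $R$-coefficients of $g^{-1}\mathrm{End}(X)g$. By hypothesis, for each operator $x$ on $X_1$ there is an operator $x'$ on $X_1$ with
$$g_2^{-1}(g_1^{-1}xg_1)g_2=g_1^{-1}x'g_1 .$$
Taking coefficients gives $g^{-1}\mathcal Cg=\mathcal C$. So $\mathcal C$ commutes with $g^{-1}\mathrm{End}(X)g$, hence with its coefficients. Thus $\mathcal C$ is commutative.

Each character of $\mathcal C$ gives an automorphism as in Lemma 2.1(ii). By rigidity,
$$g^{-1}xg=\sum_{u\in O(X)/\pm1}uxu^{-1}\otimes e_u$$
with projections $e_u\in\mathcal C$. The integer matrices of the maps $x\mapsto uxu^{-1}$ are pairwise incongruent modulo every prime. By the Chinese remainder theorem, each $e_u$ is an integer polynomial in integral coefficients, and so is integral. By Lemma 2.2 only one $e_u$ is nonzero. ∎

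## 3. Isometries of large prime order

Write $\tau$ for the normalized trace and $\|x\|_2^2=\tau(x^*x)$. The *relative rank* of a square matrix is its rank divided by its size. The next result is an approximate form of Lemma 2.2. The determinant estimate in its proof is in the spirit of Lück [Lü].

**Proposition 3.1.** *Let $X$ be rigid of rank $d$. Let $Y$ be a lattice, and let $g\in O(X\otimes Y)$ have prime order $\ell$. Let $e$ be the projection onto the image of $g-1$, and put $f=d^{-1}\mathrm{Tr}_X(e)\in\mathrm{End}(Y_{\mathbb Q})$. Then*
$$\tau(f-f^2)\le C\ell^{-1/3}\tau(f),$$
*where $C$ depends only on $X$.*

*Proof.* Since $e$ vanishes on $X\otimes\ker f$, we may replace $Y$ by $Y\cap\operatorname{im}f$. As $\operatorname{rank}f\le d\operatorname{rank}e$, we then have $\tau(f)\ge d^{-2}$. Put $z=d^2(f-f^2)\ge0$. If the proposition fails, there is a sequence of examples with $\ell^{1/3}\tau(z)\to\infty$. Along it,
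$$\eta:=(\log\ell)/\ell=o(\tau(z)^2).$$

Using a basis of $X$, write $e=\sum E_{ab}\otimes y_{ab}$. The $y_{ab}$ have bounded norm, and $z$ is an integer polynomial in them. We have $1-e=\ell^{-1}\sum_jg^j$. Modulo $\ell$ the sum is $(g-1)^{\ell-1}$, of relative rank at most $1/\ell$. So each $y_{ab}$ is an integer matrix plus $\ell^{-1}$ times an integer matrix of relative rank $O(1/\ell)$.

Let $x$ be an $n\times n$ matrix obtained from the $y_{ab}$ by a fixed sequence of sums, products and tensor products with integer matrices. Its minors have denominators dividing $\ell^{O(n/\ell)}$. So its nonzero eigenvalues satisfy $\sum\log|\lambda|\ge-O(\eta n)$. Since $t\le t^2-\log t$ and $\sum|\lambda|^2\le\mathrm{Tr}(x^*x)$, we obtain
$$|\tau(x)|\le\tau(x^*x)+O(\eta).\tag{3.1}$$
If $x=e_1e_2-e_2e_1$ for two projections, then $x$ is normal and all $|\lambda|\le1/2$. So $x$ has relative rank $O(\eta)$.

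Apply the last remark to the two copies of $e$ on $X\otimes X\otimes Y$. It shows that the $y_{ab}$ commute up to relative rank $O(\eta)$. Along a subsequence, the limit
$$\omega(F)=\lim\tau(zF(y))/\tau(z)$$
exists for every polynomial $F$, and does not depend on the order of the factors. It is a bounded positive functional. Hence it is integration against a probability measure, whose support $\Sigma$ consists of projections in $\mathrm{End}(X_{\mathbb C})$.

Now apply the remark to the two copies of $e$ on $X\otimes Y\otimes Y$. This gives
$$\iint\|ss'-s's\|_2^2\,d\omega(s)\,d\omega(s')=\lim O(\eta)/\tau(z)^2=0 .$$
So the projections in $\Sigma$ commute, and $\Sigma$ is finite.

Let $B\subset\mathbb C^\Sigma$ be the ring generated by the matrix entries. It spans $\mathbb C^\Sigma$ over $\mathbb C$. For $F,F'\in B$, inequality (3.1) with $x=zFF'$ gives
$$|\omega(FF')|\le\omega(z|FF'|^2).\tag{3.2}$$
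Letting $F'$ run over a finite spanning set, we get $\|F\|_\infty\le C'\|F\|_\infty^2$. So $B$ is discrete. It is therefore finite over $\mathbb Z$, and $B\otimes\mathbb R$ embeds in $\mathbb C^\Sigma$.

It follows that every homomorphism $B\to\mathbb C$ is evaluation at a point of $\Sigma$, possibly followed by complex conjugation. Thus each $s\in\Sigma$ has algebraic integer entries and all its conjugates are self-adjoint, so $s$ is an integral projection. Hence $\Sigma\subset\{0,1\}$, and $z$ vanishes on $\Sigma$. Now (3.2) with $F=F'=1$ reads $1\le0$. ∎

**Corollary 3.2.** *Let $X$ be rigid.*

(i) *If the prime $\ell$ is large in terms of $X$, no element of order $\ell$ in any $O(X\otimes Y)$ acts trivially on $X_0\otimes Y$ for a nonzero subspace $X_0\subset X_{\mathbb C}$.*

(ii) *For large $k$, the group $O(X^{\otimes k})$ has no section $\mathrm{Alt}_m$ with $m>k^9$.*

*Proof.* (i) We would have $f\le1-1/d$, and so $\tau(f-f^2)\ge\tau(f)/d>0$.

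(ii) Let $g\in O(X^{\otimes k})$ have prime order $\ell$. The normalized partial traces $\tau_i$ over the $k$ factors are commuting orthogonal projections for $\|\cdot\|_2$, with product $\tau$. Hence
$$\tau(e)-\tau(e)^2\le\sum_i\|e-\tau_i(e)\|_2^2\le Ck\ell^{-1/3}\tau(e).$$
So the fixed space of $g$ has relative dimension at most $Ck\ell^{-1/3}$.

Take a prime $\ell$ between $k^7$ and $2k^7$, and put $r=\lfloor2k\log_2d\rfloor+1$. It suffices to exclude a section $D^r$, with $D$ dihedral of order $2\ell$. Let $J$ be a minimal subgroup mapping onto $D^r$. The kernel lies in the Frattini subgroup, so the preimage of $(\mathbb Z/\ell)^r$ is nilpotent. Thus $J$ has a normal Sylow $\ell$-subgroup, on which a Sylow $2$-subgroup $Q$ acts through $\langle t_1,\dots,t_r\rangle=(\mathbb Z/2)^r$.

By coprime action there are elements $g_i$ of order $\ell$, inverted by $t_i$ and fixed by the other $t_j$. Since $rCk\ell^{-1/3}<1$, the $2^r$ ordered products of distinct operators $g_i-g_i^{-1}$ are nonzero. They transform under distinct characters of $Q$, so they are linearly independent. This contradicts $2^r>d^{2k}$. ∎

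## 4. Finite groups acting on tensor powers

Let $X$ and $S$ be finite dimensional Hilbert spaces, with $d=\dim S\ge2$. We call the copies of $S$ in $X\otimes S^{\otimes n}$ *blocks*. Put $\mathfrak S=\bigcup\mathrm{Sym}_n$.

Let $G=\bigcup G_n$ be an increasing union of finite groups with $\mathrm{Sym}_n\le G_n$, such that $G_n$ commutes with the permutations fixing $1,\dots,n$. Suppose that the $G_n$ act unitarily and compatibly on the spaces $X\otimes S^{\otimes n}$, with $\mathrm{Sym}_n$ permuting the blocks. The actions need not be faithful. Let $G^\circ$ be the normal closure of $\mathfrak S$ in $G$. The phrase "almost all $n$" refers to a fixed nonprincipal ultrafilter.

### 4.1. Primitive quotients

Let $M\le G$ be normalized by $\mathfrak S$, and let $\mathcal X$ be the algebra generated by the $X$-coefficients of its elements. Call $M$ *full* if, for every simple $\mathcal X$-submodule $X_1\subset X$, the coefficients at a block of the action of $M$ on the spaces $X_1\otimes S^{\otimes n}$ generate $\mathrm{End}(S)$.

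**Lemma 4.1.** *If $M$ is full, then $s=(1\,2)$ is a $\|\cdot\|_2$-limit of linear combinations of elements of $M$.*

*Proof.* Work in the tracial von Neumann completion of $\bigcup\mathrm{End}(X\otimes S^{\otimes n})$. Let $\mathsf E$ be the trace preserving expectation onto $M''$. Since $s$ normalizes $M$, the contraction $y=s\mathsf E(s)$ commutes with $M$.

Write $g\in M$ as $\sum a_j\otimes b_j$. Here the $a_j$ act on $X$, or on $X$ and one block, and the $b_j$ are orthonormal and act on the other blocks. Move those other blocks to infinity by permutations. Then $b_j^*g$ tends weakly to $a_j$, while $b_j$ asymptotically commutes with $y$. So $y$ commutes with all these $a_j$.

By fullness, the algebra they generate contains $\mathrm{End}(S)$ at every block. Hence $y\in\mathrm{End}(X)$. Finally $\tau(y)/d=\tau(sy)=\tau(s)=1/d$, so $y=1$. ∎

The next proof chooses a typical summand, as in the ergodic method of Vershik and Kerov [VK].

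**Proposition 4.2.** *There are integers $k=k_n\sim n$, groups $\mathrm{Sym}_k\le H_n\le G_n$, and surjections $\rho_n:H_n\to\bar H_n$, with the following properties.*

(i) *$\bar H_n$ is a primitive permutation group or a primitive irreducible complex linear group, of degree at most $d^n\dim X$.*

(ii) *Each element of $G^\circ$ lies in $H_n$ for all large $n$.*

(iii) *The group $G^1=\{g\in G^\circ:\rho_n(g)=1\text{ for almost all }n\}$ has no full subgroup.*

*Proof.* Choose an orthogonal decomposition $X\otimes S^{\otimes n}=\bigoplus W_z$, permuted by $G_n$, with as many nonzero summands as possible. Then the stabilizer $G_z$ acts irreducibly and primitively on $W_z$. Let $\tau_z(b)$ be the normalized trace of the compression of $b$ to $W_z$. An element $g\in G_n$ with $\tau_z(g)\neq0$ lies in $G_z$.

For a fixed operator $b$, let $\bar b$ be the average of its $\mathrm{Sym}_n$-conjugates, and let $b^X\in\mathrm{End}(X)$ be its normalized partial trace over the blocks. Most pairs of conjugates act on disjoint blocks, so $\|\bar b-b^X\|_2\to0$. Similarly $J_i=n^{-1}\sum_{j\ne i}(i\,j)$ satisfies $\|J_i-1/d\|_2\to0$.

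Choose $z$ with probability proportional to $\dim W_z$. The expectation of $|\tau_z(x)|$ is at most $\|x\|_2$. A diagonal argument therefore gives $z=z_n$ such that
$$\tau_z(\bar b-b^X)\to0\quad\text{for every }b,\tag{4.1}$$
and $\tau_z(J_i)\ge1/2d$ for all but $o(n)$ indices $i$.

The relation $(i\,j)\in G_z$ partitions the blocks. By the last condition, the classes of size at least $n/2d$ cover $k=n-o(n)$ blocks. After translating $z$, these are $1,\dots,k$. There are two cases.

* If there is only one such class, let $H_n=G_z$ act on $W_z$.
* Otherwise take a maximal chain of subgroups from $G_z$ to $G_n$. Let $H_n$ be the first member containing $\mathrm{Sym}_k$, let $H'$ be its predecessor, and let $H_n$ act on $H_n/H'$.

This gives (i).

The group $G^\circ$ is generated by the elements $t=g(i\,j)g^{-1}$ with $g\in G_m$ and $j>m$. For these, $t^X=1/d$. By (4.1), a positive proportion of the $\mathrm{Sym}_n$-conjugates of $t$ lie in $G_z$. One of these is a $\mathrm{Sym}_k$-conjugate, so $t\in H_n$. This gives (ii).

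For (iii), consider the seminorm $|b|=\lim\tau_z(\overline{b^*b})^{1/2}$, with the limit along the ultrafilter. By (4.1), $|b|^2\le(\dim X)\|b\|_2^2$. By Lemma 4.1 it suffices to show that $|s-a|\ge1/2d$ for all $a\in\mathbb C[G^1]$.

Suppose that the first case holds for almost all $n$. Then the $\mathrm{Sym}_k$-conjugates of $a$ act on $W_z$ by a fixed scalar $\lambda$. So $|s-a|^2=|s-\lambda|^2\ge1-d^{-2}$.

In the second case these conjugates preserve $W'=\sum_{h\in H'}hW_z$. Two of the large classes are not joined by any transposition in $H'$. So a proportion at least $1/4d^2$ of all transpositions lie in $\mathrm{Sym}_k$ and send $W_z$ into $(W')^\perp$. Hence $|s-a|^2\ge1/4d^2$. ∎

We need three standard facts.

**(F1)** Let $\bar H$ be a finite primitive permutation or linear group of degree $D$. Let $Z$ be its group of scalars, taken to be trivial in the permutation case. Then the generalized Fitting subgroup satisfies
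$$F:=F^*(\bar H)/Z=F_0\times T_1\times\dots\times T_m .$$
Here $F_0$ is an abelian, completely reducible $\bar H$-module of order at most $D^2$. The $T_i$ are nonabelian simple groups having nontrivial projective complex representations of degree at most $D$, and $2^m\le D$. The kernel of the action of $\bar H/Z$ on $F$ is abelian of order at most $D^2$.

For permutation groups this follows from the O'Nan–Scott theorem [DM, Chapter 4]. In the linear case every abelian normal subgroup is scalar. So the Fitting subgroup has class at most two, $F_0$ has squarefree exponent, and the commutator form is nondegenerate on each submodule of $F_0$. The bounds come from the tensor decomposition of an irreducible $F^*$-module, and the kernel embeds in $\mathrm{Hom}(F_0,Z)$. See [As, §§23, 31].

**(F2)** For large $k$, a subgroup of index less than $\binom k2$ in $\mathrm{Alt}_k$ contains a point stabilizer [DM, Theorem 5.2A].

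**(F3)** Put $t=\lfloor(k-2)/5\rfloor$. Let $c_1,\dots,c_t\in\mathrm{Alt}_k$ be disjoint $r$-cycles, with $r\in\{3,5\}$ and $r\ne p$. If an $\mathbb F_p[\mathrm{Alt}_k]$-module $E$ has $(c_1-1)\cdots(c_j-1)E\ne0$, then $\dim E\ge\binom tj$.

Indeed, some character of $\langle c_1,\dots,c_t\rangle$ occurring in $E$ is nontrivial on $j'\ge j$ of the $c_i$. It has at least $2^{j'}\binom t{j'}\ge\binom tj$ conjugates under the normalizer.

### 4.2. A commutator identity

Let $g\in G$ commute with all permutations that fix pointwise a finite set of blocks $J_0\sqcup J$. Choose pairwise disjoint sets $J_1,J_2,\dots$ in bijection with $J$, avoiding $J_0$ and at least two further blocks. Let $g_i$ be the conjugate of $g$ by a permutation fixing $J_0$ pointwise and carrying $J$ to $J_i$. Given $m$, put
$$h_i=g_{(i-1)m+1}\cdots g_{im},\qquad w_i=h_{2i-1}^{-1}h_{2i}h_{2i-1},\qquad \theta_m(g)=[[w_1,w_2],[w_1,w_3]].$$

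**Lemma 4.3.** *Let $\langle g,\mathfrak S\rangle$ act on an $\mathbb F_p$-vector space $E$. Suppose that $(g-1)(\sigma-1)E=0$ for every even permutation $\sigma$ fixing $J_0\sqcup J$ pointwise. Then $\theta_m(g)$ acts trivially for some $m\ge1$.*

*Proof.* We calculate in $\mathrm{End}(E)$. Put $x_i=g_i-1$. Let $\alpha,\beta$ denote polynomials in the $x_i$ without constant term. A permutation of the indices that fixes those occurring in $\alpha$ and $\beta$ is induced by an even $\sigma$ with $\alpha\sigma=\alpha$ and $\sigma^{-1}\beta=\beta$. So applying it to $y$ does not change $\alpha y\beta$. We call this *renaming*.

Suppose that $\alpha,\beta$ avoid the indices $1,\dots,2m$. For $m'\le2m$, renaming gives
$$\alpha g_1\cdots g_{m'}\beta=\sum_j\binom{m'}j\alpha x_1x_2\cdots x_j\beta=\sum_j\binom{m'}j\alpha t_j\beta .$$
Here $t_j=x_1x_2x_1x_2\cdots$ has $j$ factors. For the second equality, rename one factor at a time between its two neighbors.

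The $t_j$ lie in a finite ring, so there is a $u\ge1$ with $t_{j+u}=t_j$ for $j\ge u$. Choose $m$ so that $(1+T)^m$ is idempotent in $\mathbb F_p[T]/(T^{2u}-T^u)$. Then
$$\alpha g_1\cdots g_{2m}\beta=\alpha g_1\cdots g_m\beta.\tag{4.2}$$
After replacing $m$ by a multiple, the same holds for $g^{-1}$.

Let $h$ be a copy of $h_1$ on new indices. By renaming,
$$\alpha(w_1^{\pm1}-1)\beta=\alpha h^{-1}(h_2^{\pm1}-1)h_1\beta .$$
For the plus sign this is $(\alpha h^{-1})(h_2h_1-h_1)\beta$. For the minus sign it is $\alpha(h^{-1}h_2^{-1}-h^{-1})(h_1\beta)$. Both vanish by (4.2).

Put $y_i=w_i-1$ and $y_i'=w_i^{-1}-1$. We have shown that $y_i$, $y_i'$ and $y_i'y_i=-y_i-y_i'$ vanish when placed between two such factors with subscripts different from $i$. Expanding gives
$$[w_1,w_j]=1-y_1y_j'+y_jy_1'\qquad(j=2,3).$$
By the same rule, the product of $[w_1,w_2]-1$ and $[w_1,w_3]-1$ is zero in either order. ∎

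**Proposition 4.4.** *Suppose that, for large $n$, the group $G_n$ has no alternating section of degree greater than $n^{10}$. Then there is a finite chain*
$$G=B_0\trianglerighteq B_1\trianglerighteq\dots\trianglerighteq B_v=G^1$$
*of subgroups normalized by $\mathfrak S$, with the following property. For every $g\in B_j$ with $j<v$, and every choice of $J_0,J$, some $\theta_m(g)$ lies in $B_{j+1}$.*

*Proof.* The property holds for the step $G\trianglerighteq G^\circ$, since the $g_i$ agree modulo $G^\circ$. It also holds for any step with abelian quotient.

Apply (F1) to $\bar H_n$, with $D=e^{O(k)}$. Call $T_i$ *large* if $\mathrm{Alt}_{k-1}$ embeds in $\mathrm{Aut}(T_i)$, and hence in $T_i$. A nontrivial projective representation of $\mathrm{Alt}_{k-1}$ has degree at least $k-3$ in every characteristic [KL, 5.3.7]. So a large $T_i$ is either alternating, of degree at most $n^{10}$, or classical of dimension $\nu\ge k-3$ over some $\mathbb F_q$.

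In the classical case, the Landazuri–Seitz bound [KL, 5.3.9] gives $q^{c\nu}\le D$ with an absolute $c>0$. So $q$ is bounded and $\nu=O(k)$. In either case $\mathrm{Aut}(T_i)$ has a faithful module of dimension $k^{O(1)}$ over a bounded prime field. One can use the permutation module, or the module induced from the endomorphisms of the natural module. Hence the automorphism group of the product of the large $T_i$ acts faithfully on a sum of such modules.

By (F3), the Sylow subgroups of $F_0$ not centralized by $\mathrm{Alt}_k$ are also modules of dimension $O(k)$ over bounded prime fields.

Let $\Delta$ be the disjoint union of the remaining Sylow subgroups and the remaining $T_i$. By (F2), each point of $\Delta$ is fixed by a point stabilizer of $\mathrm{Alt}_k$. So $(c_1-1)(c_2-1)$ kills $\mathbb F_2[\Delta]$.

We now have $\mathbb F_p[\bar H_n]$-modules $E_{n,p}$, for $p$ in a fixed finite set, whose joint kernel is metabelian. By (F3) they are killed by $(c_1-1)\cdots(c_{j_0}-1)$ for a fixed $j_0$. Place these cycles on the last of the blocks $1,\dots,k$. Any given element of $G^\circ$ commutes with them for large $n$. So $G^\circ$ acts on the ultraproduct $E_p^{(j)}$ of the spaces
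$$(c_1-1)\cdots(c_j-1)E_{n,p},\qquad 0\le j\le j_0 .$$

Suppose that $g$ acts trivially on $E_p^{(j+1)}$. Conjugating $c_{j+1}$, we get $(g-1)(c-1)E_p^{(j)}=0$ for every $r$-cycle $c$ avoiding $J_0\sqcup J$. These cycles generate the even permutations fixing $J_0\sqcup J$. So Lemma 4.3 applies to $E_p^{(j)}$.

Successively intersecting the kernels of the $E_p^{(j)}$, for decreasing $j$ and each $p$ in turn, therefore gives steps with the required property. Two abelian steps complete the chain. ∎

## 5. Groups involving finitely many primes

Fix finitely many rigid lattices $V_t$. Take countably many *sites*, infinitely many of each sort $t$, where a site of sort $t$ carries a copy of $V_t$. Operators act on finitely many sites and are extended by the identity. Maps between sites are required to preserve sorts.

A *system* is a group of integral unitary operators, defined over one number field and stable under permutations of the sites. A *product* is an operator that splits off every site.

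**Proposition 5.1.** *If a system $N$ is a $\pi$-group for a finite set of primes $\pi$, then it consists of products.*

*Proof.* Let $\mathcal A_t$ be the algebra generated by the coefficients of $N$ at a site of sort $t$. Choose a counterexample with $\sum\dim\mathcal A_t$ minimal. By Proposition 2.3, a system whose commutators are products consists of products. In particular, $N$ is not abelian.

*Step 1: blocks.* Partition the sites into identical blocks as follows. For each $t$ and each isomorphism class of simple $\mathcal A_t$-modules, a block has one site of sort $t$, in which we select a submodule of that class. Let $S$ be the tensor product of the selected submodules in a block. Then $\dim S\ge2$, and §4 applies to $G=N\mathfrak S$ with $X=\mathbb C$.

A *spreading* is an injection $\iota$ of the set of sites into itself that sends distinct sites into distinct blocks. For $B\le N$, let $B^\flat$ be the system of those $g$ with $\iota(g)\in B$ for every spreading $\iota$.

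The linear functionals on $\mathcal A_t$ are spanned by matrix coefficients of the selected modules. Also, a spreading can assign any selected module of the right sort to each site. This proves:

> **(∗)** If a system contained in $N$ has the same algebras $\mathcal A_t$ as $N$, then the block coefficients of the spread copies of its elements, acting on the spaces $S^{\otimes n}$, generate $\mathrm{End}(S)$.

Since $N\cap G^1$ is not full, $(N\cap G^1)^\flat$ has smaller algebras. By minimality it consists of products.

*Step 2: a chain from $N$ to $N\cap G^1$.* Let $M_n$ be the image of $N\cap H_n$ in $\bar H_n/Z$. It is a normal $\pi$-subgroup. We claim that $|M_n|\le e^{O(k)}$.

By [BCP], a primitive permutation group whose nonabelian composition factors lie in a fixed finite list has order polynomial in its degree. There are only finitely many simple $\pi$-groups. Applying this to the affine groups of the irreducible $M_n$-summands of $F_0$, we see that $M_n$ induces at most $|F_0|^{O(1)}$ automorphisms of $F_0$.

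Next, $M_n$ centralizes every $T_i$ that it does not contain, and the others have bounded order. Since the $\pi$-part of $m!$ is $e^{O(m)}$, it induces $e^{O(k)}$ automorphisms of $\prod T_i$. The claim follows from (F1).

Take the part below $M_n$ of a chief series of $\bar H_n/Z$ through $M_n$. A factor not centralized by $\mathrm{Alt}_k$ has order at least $2^{\lfloor(k-2)/5\rfloor}$. For abelian factors this is (F3). For a factor $T^\Omega$ with $T$ nonabelian simple, $T$ is bounded, and so $|\Omega|\ge k$. Thus only boundedly many factors are not centralized.

Merge consecutive centralized factors. The perfect group $\mathrm{Alt}_k$ centralizes the merged factors too. The resulting series has the same length and the same types of factors for almost all $n$.

Pull it back to $N\cap G^\circ$, and add $N$ at the top and $N\cap G^1$ at the bottom. A step centralized by the even permutations is abelian, since any element can be moved off the sites of any other. So every step is abelian, or embeds in an ultraproduct of groups $T^\Omega$ with $T$ bounded and $|\Omega|=O(k)$.

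*Step 3: the last step.* Choose a step $B\trianglerighteq B'$ such that $(B')^\flat$ consists of products and $B^\flat$ does not. It is not abelian. By (F2), we can attach to each $\omega\in\Omega$ a block whose stabilizer in $\mathrm{Alt}_k$ centralizes the factor $T_\omega$.

Call a finite set of sites $J$ a *target* of $g\in B^\flat$ if the following holds for every spreading $\iota$ and almost all $n$: the component of $\iota(g)$ at $\omega$ is trivial whenever the block of $\omega$ does not meet $\iota(J)$. Targets have three properties.

* If $g$ acts only on $J$, then $J$ is a target of $[g,h]$ for all $h\in B^\flat$. Indeed, for $\omega$ as above we can move $\iota(g)$ off $\iota(h)$ without changing its component at $\omega$.
* If $J,J'$ are targets of $g,g'$, then $J\cap J'$ is a target of $[g,g']$.
* An element with empty target lies in $(B')^\flat$.

Some commutator in $B^\flat$ is not a product. So we may choose a non-product $g$ with a target $J$ of least possible size.

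For $i\in J$, take the commutator of $g$ with the copy in which $i$ is moved to a new site. It has a smaller target, so it is a product. By Proposition 2.3, $g$ splits off $i$. Thus $g=\bigotimes_{i\in J}u_i\otimes g_0$, and we may take the factors integral and unitary by Lemma 2.1(ii).

For $i\notin J$, move all of $J\cup\{i\}$ to new sites. The resulting commutator has empty target, and it equals the commutator of two copies of $g_0$. So $g_0$ splits off $i$. Thus $g$ is a product, a contradiction. ∎

**Theorem 5.2.** *If $L$ and $L'$ are rigid, so is $L\otimes L'$.*

*Proof.* Let $u\in U(L\otimes L')$ be defined over a Galois CM field $K$, and let $\mathfrak p\mid p$ be a prime of $K$. Take sites of sorts $L$ and $L'$. The integral unitary operators over $K$ that are congruent to $1$ modulo $\mathfrak p$ form a system, which is a $p$-group. They are therefore products. By Lemma 2.1 they are scalars.

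So $\sigma(u)u^{-1}$ is scalar for each $\sigma$ in an inertia group. By Minkowski's theorem the inertia groups generate $\mathrm{Gal}(K/\mathbb Q)$. Hence conjugation by $u$ is rational, and Lemma 2.1(ii) gives $u\in\mu\cdot O(L\otimes L')$. ∎

## 6. Tensor factors of rigid lattices

A *factor* of a lattice $W$ is a subring $\mathrm{End}(L)\otimes1$ coming from an isometry $W\cong L\otimes L'$. By Morita theory, this is the same as a unital subring of $\mathrm{End}(W)$ that is isomorphic to some $M_a(\mathbb Z)$ and whose rational span is $*$-stable. The factor is *prime* if $L$ is. A prime factor contains no factors other than itself and $\mathbb Z$.

Commuting factors with given $*$-isomorphisms between them exhibit $W$ as $L^{\otimes m}\otimes L'$. So they can be permuted by isometries, and these isometries lie in the ring that the factors generate.

### 6.1. Extracting a factor

**Lemma 6.1.** *Let $h\in O(R\otimes Y)$, and let $h_1,h_2$ be its copies on $R\otimes Y\otimes Y$. Suppose that $h_1^{-1}h_2h_1$ splits off $R$, and that $h$ does not. Then the $*$-algebra generated by the $R$-coefficients of $h$ contains a factor $P\ne\mathbb Z$ of $R$ with $h^{-1}Ph\subset\mathrm{End}(Y)$.*

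*Proof.* Write $h_1^{-1}h_2h_1=u\otimes w$ with $u$ unitary. Expanding along the second copy of $Y$, we find that $h^{-1}bh\in u\otimes\mathrm{End}(Y_{\mathbb C})$ for each $R$-coefficient $b$ of $h$. Let $\mathcal B$ be the $\mathbb Q$-algebra generated by the products $b_1b_2^*$ of rational $R$-coefficients. Then $h^{-1}\mathcal Bh\subset\mathrm{End}(Y_{\mathbb Q})$.

The $R$-coefficients of $h\,\mathrm{End}(Y)h^{-1}$ lie in the span of $\mathcal B$. So $\mathcal B\ne\mathbb Q$, and the commutant $\mathcal B'$ of $\mathcal B$ in $\mathrm{End}(R_{\mathbb Q})$ satisfies $h^{-1}\mathcal B'h\subset\mathrm{End}(R_{\mathbb Q})$. Therefore $\mathcal B\cap\mathcal B'=\mathbb Q$. As $\mathcal B$ is $*$-stable, it is central simple, and $\mathrm{End}(R_{\mathbb Q})=\mathcal B'\otimes\mathcal B$.

The integer points of $h^{-1}\mathcal B'h\otimes h^{-1}\mathcal Bh$ in $\mathrm{End}(R)\otimes\mathrm{End}(Y)$ form the tensor product of the two rings of integer points. Conjugating back gives $\mathrm{End}(R)=P'\otimes P$, with $P=\mathcal B\cap\mathrm{End}(R)$. So $P$ is an Azumaya algebra over $\mathbb Z$, and hence a matrix ring. ∎

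**Lemma 6.2.** *Let $g\in O(R\otimes Y)$, let $g_i$ be its copies on $R\otimes Y^{\otimes m}$, and put $h=g_1\cdots g_m$.*

(i) *If $h$ splits off $R$, so does $g$.*

(ii) *Suppose that $g\in P\otimes\mathrm{End}(Y)$ for a factor $P\neq\mathbb Z$ of $R$, and that $h^{-1}Ph$ commutes with $P$. Then $g$ commutes with no nonscalar element of $P_{\mathbb Q}$. Also, $g^{-1}xg$ commutes with $P$ for some nonscalar $x\in P_{\mathbb Q}$.*

*Proof.* (i) For an operator $x$ on $R$, let $\Phi(x)$ be the normalized partial trace of $g^{-1}xg$ over $Y$. The normalized partial trace of $h^{-1}xh$ is $\Phi^m(x)$. If $h$ splits off $R$, then $\Phi^m$ preserves $\|\cdot\|_2$, and so does the contraction $\Phi$. Hence $g^{-1}xg=\Phi(x)\otimes1$.

(ii) An element commuting with $g$ commutes with $h$, which gives the first claim. If the second fails, then conjugating a nonscalar element of $P_{\mathbb Q}$ by any $g_i$ produces an operator with a nonscalar $R$-coefficient. By induction the same holds for $h$, contrary to the hypothesis. ∎

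### 6.2. Prime factors commute

**Theorem 6.3.** *Any two prime factors of a rigid lattice $V$ are equal or commute.*

*Proof.* Take sites of the single sort $V$, and put $\Gamma=\bigcup O(V^{\otimes k})$. All the $V^{\otimes k}$ are rigid by Theorem 5.2. Let $\Lambda$ be the union, over finite sets of primes $\pi$, of the largest normal $\pi$-subgroups of $\Gamma$. It contains every subnormal subgroup that involves only finitely many primes. By Proposition 5.1 it consists of products.

Fix a prime factor $A$ of the first site. Let $N_A$ be the normal closure in $\Gamma$ of the group of even permutations of the copies of $A$ at the various sites.

*Step 1: a minimal choice.* Consider triples $(N,I,X)$ with these properties:

* $N\le N_A$ is subnormal in $\Gamma$ and is not contained in $\Lambda$.
* $I$ is a nonempty finite set of sites, and $N$ is normalized by the permutations of the other sites.
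* $X\subset V_{\mathbb C}^{\otimes I}$ is a nonzero subspace defined over $\overline{\mathbb Q}$, and $N$ preserves the spaces $X\otimes V^{\otimes n}$.

One such triple is $(N_A,\{1\},V_{\mathbb C})$. Let $\mathcal A$ be the algebra generated by the coefficients, at a site outside $I$, of the action of $N$ on the spaces $X\otimes V^{\otimes n}$. Choose the triple with $\dim\mathcal A$ minimal.

Suppose that $\mathcal A$ is commutative. Then these spaces are sums of $N$-stable copies of $X$, all defined over one number field. Elements of large prime order act trivially on them. By Corollary 3.2(i), $N$ has no such elements. This gives $N\subset\Lambda$, which is excluded.

So $\mathcal A$ is not commutative. Group the sites outside $I$ into blocks and define $S$ as in Step 1 of Proposition 5.1. Then §4 applies to $G=N\mathfrak S$, acting on the spaces $X\otimes S^{\otimes n}$.

*Step 2: $N\cap G^1\subset\Lambda$.* The group $N\cap G^1$ is not full. Let $X_1\subset X$ be a submodule showing this, chosen over $\overline{\mathbb Q}$.

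Suppose that $v\in N\cap G^1$ is not in $\Lambda$. Let $M$ be the normal closure of $v$ in the normal closure of $v$ in $N$. Since $N\trianglerighteq N\cap G^\circ\trianglerighteq N\cap G^1$, we have $M\subset N\cap G^1$. Let $I'$ consist of $I$ and the first $n$ blocks, where $n$ is large enough that $v$ acts only on $I'$. Put $X'=X_1\otimes S^{\otimes n}$.

The group $M$ is normalized by all permutations of the sites outside $I'$. So it preserves the tensor product of $X'$ with any sequence of the selected simple modules. Hence it preserves the spaces $X'\otimes V^{\otimes n'}$.

Thus $(M,I',X')$ is one of our triples, and its algebra is contained in $\mathcal A$. By minimality the two algebras are equal. The argument for (∗) now shows that the block coefficients of $M$ on the spaces $X'\otimes S^{\otimes n'}$ generate $\mathrm{End}(S)$. This contradicts the choice of $X_1$.

*Step 3: applying the identity.* By Corollary 3.2(ii), Proposition 4.4 applies. Let $B=N\cap B_j$ be the last of these intersections not contained in $\Lambda$.

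Let $R$ be the lattice carried by $I$ and a finite set $J_0$ of blocks. Let $g\in B$, and let $J$ be the set of remaining blocks on which $g$ acts. Some $\theta_m(g)=[[w_1,w_2],[w_1,w_3]]$ lies in $\Lambda$, and so is a product. By Proposition 2.3, $[w_1,w_2]$ splits off the blocks outside $R$ on which $w_2$ acts. A second application shows that $w_2$, and hence $w_1$, splits off $R$. With Lemma 6.2(i) we obtain:

> **(†)** If $g\in B$ does not split off $R$, then some $h=g_1\cdots g_m\in B$ satisfies the hypotheses of Lemma 6.1.

Such $g$ and $R$ exist. Otherwise every element of $B$ would split off $I$ and each block. Then $B$ would have finite exponent, and would lie in $\Lambda$. So there are a prime factor $P$ of some $R$, and $h\in B$, such that $P_0=h^{-1}Ph$ commutes with $P$.

*Step 4: $B$ contains a normal subgroup of $\Gamma$.* Let $P_1,P_2,\dots$ be copies of $P$ on disjoint sets of new sites. Let $\mathfrak A\le\Gamma$ be the simple group of finitary even permutations of $P,P_0,P_1,\dots$, where $P_0$ is identified with $P$ through $h$. If $c$ is the $3$-cycle on $P,P_1,P_2$, then $h^{-1}ch$ is the $3$-cycle on $P_0,P_1,P_2$. So $1\ne[h^{-1},c]\in\mathfrak A$.

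Descending a subnormal chain from $\Gamma$ to $B$, we deduce that $\mathfrak A\subset B$. Every $\Gamma$-conjugate of $\mathfrak A$ is simple and meets $\mathfrak A$ nontrivially, so it too lies in the subnormal subgroup $B$. Hence the normal closure $N_P$ of $\mathfrak A$ lies in $B$.

*Step 5: the $\Gamma$-conjugates of $P$ are equal or commute.* Let $g\in N_P$ not normalize $P$. Move the sites of $g$ and $P$ off $R$ by a permutation, and then exchange the moved copy of $P$ with $P$. This conjugation preserves $P$, and it makes $g$ act on $R$ only through $P$. Since $P$ is prime, the factor given by (†) and Lemma 6.1 is $P$ itself. So both conclusions of Lemma 6.2(ii) hold for every $g\in N_P$ that does not normalize $P$.

Let $P'=\gamma P\gamma^{-1}\ne P$ with $\gamma\in\Gamma$. Renumber so that $P_1,P_2$ lie off the sites of $\gamma$. Let $c$ be the cycle $P\to P_1\to P_2\to P$, and put $c'=\gamma c\gamma^{-1}$. Then $g=(c')^{-1}c\in N_P$ carries $P$ to $P'$.

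By the second conclusion of Lemma 6.2(ii), some nonscalar $x\in P_{\mathbb Q}$ commutes with $P'$. Hence $x$ commutes with $c'$. By the first conclusion, $c'$ normalizes $P$. As $P$ commutes with $P_2$, it commutes with $c'P_2(c')^{-1}=P'$.

*Step 6: conclusion.* Let $P'$ be a conjugate of $P$ acting on $V^{\otimes k}\cong L\otimes L'$. We claim that $P'$ lies in $\mathrm{End}(L)$ or in $\mathrm{End}(L')$.

If $P'\not\subset\mathrm{End}(L')$, then exchanging $L$ with a new copy gives a different conjugate, which commutes with $P'$. So the $L'$-coefficients of $P'$ commute. If also $P'\not\subset\mathrm{End}(L)$, then its $L$-coefficients commute too. This would make $P'$ commutative, and the claim follows.

In particular, every prime factor equals $P'$ or commutes with it. If $A$ were not conjugate to $P$, then all conjugates of $A$ would commute with $P$, and so would $N_A$. But $h\in N_A$ moves $P$. So $A$ is conjugate to $P$, and every prime factor equals $A$ or commutes with it. ∎

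## 7. Arithmetic consequences

**Theorem 7.1.** *Let $L_1,\dots,L_r$ be rigid prime lattices, let $M_1,\dots,M_s$ be prime lattices, and let $\phi:\bigotimes L_i\to\bigotimes M_j$ be an isometry. Then $r=s$. After reordering the $M_j$, we have $\phi=\bigotimes\phi_i$ with similarities $\phi_i:L_i\to M_i$.*

*Proof.* The lattice $\bigotimes L_i$ is rigid by Theorem 5.2. A factor $\phi^{-1}\mathrm{End}(M_j)\phi$ cannot commute with every $\mathrm{End}(L_i)$. By Theorem 6.3 it equals one of them, and likewise every $\mathrm{End}(L_i)$ occurs in this way. After reordering, $\phi$ induces $*$-isomorphisms $\mathrm{End}(L_i)\to\mathrm{End}(M_i)$. These come from similarities $\phi_i$, and $\phi=\pm\bigotimes\phi_i$. The sign can be absorbed into $\phi_1$. ∎

**Theorem 7.2.** *If the components of $L$ and $M$ are rigid and $L\otimes M\cong L\otimes N$, then $M\cong N$.*

*Proof.* A tensor factor of a rigid lattice is rigid, as one sees by considering the operators $1\otimes u$. Let $L_1$ and $N_1$ be components of $L$ and $N$. By Lemma 2.2, $L_1\otimes N_1$ is indecomposable. So it is isometric to a component of $L\otimes M$, and is rigid by Theorem 5.2. Hence the components of $N$ are rigid.

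By Theorems 5.2 and 7.1, the isometry classes of rigid lattices form a monoid under $\otimes$. It is the product of $\mathbb Q_{>0}$ with the free commutative monoid on the similarity classes of rigid primes. It embeds in a torsion free abelian group, so its monoid ring over $\mathbb Z$ is a domain.

Send each lattice with rigid components to the sum of its components in this ring. By Eichler's theorem, this map is well defined and injective on isometry classes. It is also multiplicative, so the image of $L$ can be cancelled. ∎

It remains to say which lattices are rigid.

**Proposition 7.3.** *If (A) holds for $GL_n$ over CM fields, then every indecomposable lattice of rank $n$ is rigid.*

*Proof.* Let $u\in U(L)$. Its Galois conjugates generate a finite group. By (A), $u=u_0\delta$, where $u_0\in GL(L)$ and $\delta$ acts by roots of unity on the summands of a decomposition $L=\bigoplus L_i$. The unitary operator $u^{-1}\sigma(u)=\delta^{-1}\sigma(\delta)$ has orthogonal eigenspaces, which decompose $L$. So it is scalar for every $\sigma$. Now apply Lemma 2.1(ii). ∎

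**Corollary 7.4.** *Granting (A), as published in [BM], cancellation holds for all lattices. Moreover, every indecomposable lattice of rank at least $2$ is a tensor product of primes, uniquely up to order and scaling.* ∎

The next result does not use (A).

**Proposition 7.5.** *Fix $n$. Among the positive definite symmetric $n\times n$ integer matrices with entries of absolute value at most $T$, the proportion defining rigid lattices tends to $1$ as $T\to\infty$.*

*Proof.* We first show that if $U(L)$ has a nonscalar element, then it has one whose entries have degree bounded in terms of $n$. Let $G$ be the finite group generated by the Galois conjugates of a nonscalar element. By Jordan's theorem there is a $j=j(n)$ such that the $j$-th powers generate an abelian subgroup $A$. This subgroup is Galois stable.

Suppose that $A\mu/\mu$ has an element of prime order $\ell>n\cdot n!$. Lift it to an element of order $\ell$, and let $e$ be one of its eigenprojections. Galois conjugation permutes the isotypic projections of $A$, so $e$ is defined over a field of degree at most $n!$. Also $(1-\zeta_\ell)^{n-1}e$ is integral. Comparing valuations shows that $e$ is integral, and we take $1-2e$.

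Otherwise $U(L)/\mu$ has a nontrivial Galois stable subgroup of bounded order. If $A$ is not scalar, take the $\ell$-torsion of $A\mu/\mu$ for a suitable $\ell$. If $A$ is scalar, take $G\mu/\mu$, whose order is bounded by Burnside's theorem on linear groups of bounded exponent. A lift of determinant one of a nontrivial element then has bounded degree.

For Gram matrices $Q$ in a compact subset of the positive cone, all conjugates of the entries of such an element $u$ are bounded. So there are only finitely many possible $u$. For each, the equation $\bar u^{\,t}Qu=Q$ defines a proper subspace of the real symmetric matrices. Scale by $1/T$ and exhaust the cone by compact sets. ∎

We close with the converse announced in §1.2.1.

**Proposition 7.6.** *Suppose that tensor products of indecomposable lattices are indecomposable, and that the conclusion of Theorem 6.3 holds for every indecomposable lattice. Then every indecomposable lattice is rigid.*

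*Proof.* Let $L$ be indecomposable, and let $u\in U(L)$ be defined over a CM field $K$. Let $T$ be $O_K$ with the form $\mathrm{Tr}(x\bar y)$, and let $T_1$ be a component of $T$. Then $u$ is an isometry of $L\otimes T$. It carries $L\otimes T_1$ onto $L\otimes T_2$ for some component $T_2$.

Thus $u^{-1}\mathrm{End}(L)u$ restricts to a factor of $L\otimes T_1$. Its $T_1$-coefficients commute, since they come from $O_K$. So none of its prime factors is a prime factor of $T_1$, and the restriction lies in $\mathrm{End}(L)$. As $O_K$ is a domain, conjugation by $u$ is rational. Lemma 2.1(ii) finishes the proof. ∎
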